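\documentclass[12pt,a4paper]{article}
\usepackage[top=2.5cm,bottom=2.5cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\out}[1]{\ensuremath{\mathrm{out}(#1)}}

\begin{document}

\title{{\bf Degree-balanced decompositions \\ of cubic graphs via bisections}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
	We give a short proof of the theorem of Lu\v{z}ar, Przyby{\l}o, and Sot\'{a}k
	that every cubic graph of order $n$, other than $K_4$, $K_{3,3}$, and $3K_4$,
	has a spanning subgraph with $\lfloor n/4\rfloor$ or $\lceil n/4\rceil$ vertices of each degree from $0$ to $3$.
	The subgraph is obtained by orienting the cut of a minimum bisection,
	and the same argument covers connected and disconnected graphs.
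\end{abstract}

\medskip
{\noindent\small \textbf{Keywords:} irregular subgraph, degree-balanced decomposition, cubic graph, minimum bisection.}

\section{Introduction}

All graphs below are finite and simple, and they need not be connected.
We write $m(H,k)$ for the number of vertices having degree $k$ in a graph $H$.

A spanning subgraph of a $d$-regular graph has $d+1$ degrees at its disposal.
Alon and Wei asked whether these can always be used almost equally often.
\begin{conjecture}[Alon \& Wei~\cite{AloWei23}]
	\label{conj:regular}
	If $G$ is a $d$-regular graph of order $n$, then some spanning subgraph $H$ of $G$ satisfies
	$$
		\left| m(H,k) - \frac{n}{d+1} \right| \le 2 \qquad \text{for all } 0 \le k \le d\,.
	$$
\end{conjecture}

The asymptotic version, in which $m(H,k) = (1+o(1))\frac{n}{d+1}$ is required,
was established for successively wider ranges of $d$ by Alon and Wei~\cite{AloWei23},
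by Fox, Luo, and Pham~\cite{FoxLuoPha24},
and finally for all $d = o(n)$ by Montgomery, Pokrovskiy, and Sudakov~\cite{MonPokSud26}.
Ma and Xie~\cite{MaXie24} proved the conjecture with $2d^2$ in place of $2$, and as stated for $d=3$.
More recently, Cao, Tang, and Wu~\cite{CaoTanWu26} confirmed it, with $1$ in place of $2$,
whenever $2 \le d \le n^{1/12-\varepsilon}$ and $n$ is large in terms of $\varepsilon>0$.

For cubic graphs, the exact answer is known for every order.
\begin{theorem}[Lu\v{z}ar, Przyby{\l}o \& Sot\'{a}k~\cite{LuzPrzSot24}]
	\label{thm:main}
	Let $G$ be a cubic graph of order $n$ other than $K_4$, $K_{3,3}$, and $3K_4$.
	Then $G$ has a spanning subgraph $H$ with
	$$
		m(H,k) \in \left\{ \left\lfloor \frac{n}{4} \right\rfloor, \left\lceil \frac{n}{4} \right\rceil \right\}
		\qquad \text{for all } 0 \le k \le 3\,.
	$$
\end{theorem}
Shan and Zhong~\cite{ShaZho26} used this theorem to determine
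the total vertex irregularity strength of cubic and $4$-regular graphs.

The proof in~\cite{LuzPrzSot24} builds the degree classes of a connected graph in three stages,
the second of which requires three recoloring rules and a separate treatment of small orders.
It then proceeds by induction on the number of components.
The induction needs two additional, unbalanced degree distributions,
and unions of copies of $K_4$ and $K_{3,3}$ are settled by combining explicit decompositions.

In this paper, we give a simpler, self-contained proof of Theorem~\ref{thm:main}.
We decide at the outset which half of the vertices will have degree $2$ or $3$, and which half degree $0$ or $1$.
The problem then reduces to orienting the edges between the two halves so that no vertex receives two of them.
For a minimum bisection, these edges form either a claw or disjoint paths and cycles, and so they are easy to orient.
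We need no induction on components, no unbalanced target distributions, and no lists of decompositions.

Several ingredients come from earlier work.
The edge count in Lemma~\ref{lem:reduction} is that of Stage~3 in~\cite{LuzPrzSot24}, and it also appears in~\cite{MaXie24}.
Growing a set from a shortest cycle, as in Lemma~\ref{lem:width}, is taken from Stage~1 in~\cite{LuzPrzSot24}.
The exchange formula in Lemma~\ref{lem:cut} is the standard one of Kernighan and Lin~\cite{KerLin70}.
Finally, Barra, Saputro, and Tanaka~\cite{BarSapTan26} used bisections of cubic graphs with about $n/2$ crossing edges
for a different labeling problem, and the exchange in the last step of our proof occurs in their argument as well.

\section{Proof of Theorem~\ref{thm:main}}

Throughout this section, $G$ is a cubic graph on $n = 2s$ vertices.
A spanning subgraph $H$ is {\em balanced} if it satisfies the conclusion of Theorem~\ref{thm:main},
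and the {\em profile} of $H$ is the sequence $\big(m(H,3), m(H,2), m(H,1), m(H,0)\big)$.
Passing to the complement of $H$ in $G$ reverses the profile.
For $X \subseteq V(G)$, let $e(X)$ and $\out{X}$ count the edges of $G$ with two ends and with exactly one end in $X$, respectively.

A {\em bisection} of $G$ is a partition $(A,B)$ of $V(G)$ with $|A|=|B|=s$.
Its {\em cut} is the bipartite graph formed by the edges between $A$ and $B$ together with their ends.
Its {\em size} is the number of these edges, namely
\begin{equation}
	\label{eq:parity}
	\out{A} = 3s - 2e(A) \equiv s \pmod 2\,.
\end{equation}
A bisection of the least possible size is {\em minimum}.
We call an orientation of the cut {\em sparse} if no vertex is the head of two edges.
A sparse orientation has {\em type} $(\alpha,\beta)$ if it has $\alpha$ heads in $A$ and $\beta$ heads in $B$.
Note that $\alpha+\beta$ is then the size of the bisection.

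\subsection{From bisections to subgraphs}

The first lemma allows us to work with cuts only.

\begin{lemma}
	\label{lem:reduction}
	Let $p$ and $q$ be integers with $p+q=s$ and $|p-q| \le 1$.
	Suppose that the cut of some bisection of $G$ has a sparse orientation of type $(\alpha,\beta)$,
	where $p-\alpha$ and $q-\beta$ are nonnegative and even.
	Then $G$ has a balanced subgraph.
\end{lemma}

\begin{proof}
	Let $(A,B)$ be the bisection. Consider the spanning subgraph consisting of all edges inside $A$
	and all edges of the cut directed from $A$ to $B$.
	A vertex of $A$ has degree $2$ in it if it is a head, and degree $3$ otherwise.
	A vertex of $B$ has degree $1$ if it is a head, and degree $0$ otherwise.
	Its profile is therefore $(s-\alpha,\alpha,\beta,s-\beta)$.

	We may thus choose a spanning subgraph $H$ with a profile of the form $(s-x,x,y,s-y)$,
	where $p-x$ and $q-y$ are nonnegative and even, and $x+y$ is as large as possible.
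	Suppose that $x<p$, so that $x \le p-2$. Since $y \le q$ and $p \le q+1$, we have
	$$
		3(s-x) \ge 3q+6 > 2(p-2)+q \ge 2x+y\,.
	$$
	That is, the vertices of degree $3$ in $H$ have a larger degree sum than all the other vertices together.
	Hence two of them are adjacent in $H$.
	Deleting the edge between them replaces $x$ by $x+2$, contrary to the choice of $H$.
	So $x=p$, and the same argument applied to the complement of $H$, with $p$ and $q$ interchanged, gives $y=q$.
	The profile of $H$ is then $(q,p,q,p)$, and $H$ is balanced.
\end{proof}

\subsection{Minimum bisections}

Next, we bound the size of a minimum bisection and describe its cut.

\begin{lemma}
	\label{lem:width}
	If $G$ is neither $K_4$ nor $K_{3,3}$, then $G$ has a bisection of size at most $s$.
\end{lemma}

\begin{proof}
	Let $C$ be a shortest cycle of $G$, and let $g$ be its length. We first check that $g \le s$.
	If $s=3$, then $G$ is the $3$-prism and $g=3$. So let $s \ge 4$; we may assume that $g \ge 5$.
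	A chord of $C$, or a vertex outside $C$ with two neighbors on $C$, would give a shorter cycle.
	Hence $C$ has $g$ distinct neighbors outside $C$, and $2g \le n$.

	The set $X=V(C)$ satisfies $\out{X} \le |X|$.
	We enlarge it one vertex at a time, preserving this inequality, until $|X|=s$.
	If some vertex outside $X$ has a neighbor in $X$, we add it, and $\out{X}$ grows by at most $1$.
	Otherwise we add any vertex, after which $\out{X} = 3 \le |X|$.
	The final set $X$ and its complement form the required bisection.
\end{proof}

\begin{lemma}
	\label{lem:cut}
	The graph $G$ has a minimum bisection whose cut $F$ satisfies one of the following:
	\begin{enumerate}[(i)]
		\item $F$ is a claw $K_{1,3}$;
		\item $F$ is a disjoint union of paths and cycles, at least one of which is a path;
		\item $F$ is empty, or $F$ is a $4$-cycle whose vertices induce $K_4$ in $G$.
	\end{enumerate}
\end{lemma}

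\begin{proof}
	Assume that no minimum bisection satisfies $(i)$ or $(ii)$.
	Let $(A,B)$ be any minimum bisection, let $F$ be its cut, and let $d(v)$ be the number of edges of $F$ at a vertex $v$.
	Exchanging $a \in A$ with $b \in B$ changes the size by
	$6 - 2d(a) - 2d(b) + 2\varepsilon_{ab}$,
	where $\varepsilon_{ab}=1$ if $ab \in E(G)$ and $\varepsilon_{ab}=0$ otherwise.
	By minimality,
	\begin{equation}
		\label{eq:exchange}
		d(a)+d(b) \le 3 + \varepsilon_{ab} \qquad \text{for all } a \in A,\ b \in B\,.
	\end{equation}

	If some vertex, say $a \in A$, had $d(a)=3$, then~\eqref{eq:exchange} would give $d(b)=1$ for the three neighbors $b$ of $a$
	and $d(b)=0$ for all other $b \in B$. Thus $F$ would be a claw.
	So $F$ has maximum degree at most $2$, and as $(ii)$ fails, $F$ is empty or $2$-regular.
	In the latter case, \eqref{eq:exchange} shows that any two vertices of $F$ on opposite sides are adjacent, so $F$ is a $4$-cycle.
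	Hence the cut of every minimum bisection is empty or a $4$-cycle.

	Suppose that $F$ is the cycle $aba'b'$ with $a,a' \in A$.
	Exchanging $a$ with $b$ preserves the size, so the new cut is a $4$-cycle too.
	It contains $ab$ and $a'b'$, but neither $ab'$ nor $a'b$.
	Its other two edges are therefore $aa'$ and $bb'$, and so $(iii)$ holds.
\end{proof}

\subsection{Orienting the cut}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
	Let $(A,B)$ be a bisection given by Lemma~\ref{lem:cut}, and let $F$ be its cut.
	Its size is at most $s$ by Lemma~\ref{lem:width}, and it has the parity of $s$ by~\eqref{eq:parity}.

	We first give $F$ a sparse orientation of type $(\alpha,\beta)$ with $|\alpha-\beta| \le 1$.
	If $F$ is a claw, we direct one edge towards the center and two away from it.
	Otherwise, we turn each component of $F$ into a directed path or a directed cycle, along which the heads alternate between $A$ and $B$.
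	Cycles and paths of even length have equally many heads on both sides.
	A path of odd length has one extra head, on a side that we select by choosing its direction,
	and we assign these extra heads to $A$ and $B$ in turn.

	\medskip\noindent
	{\bf Case 1.} $s=2t+1$. \quad
	By symmetry, we may assume that $(\alpha,\beta)=(r,r+1)$, where $r \le t$.
	Lemma~\ref{lem:reduction} applies with $(p,q)=(t,t+1)$ if $t-r$ is even, and with $(p,q)=(t+1,t)$ if $t-r$ is odd.

	\medskip\noindent
	{\bf Case 2.} $s=2t$. \quad
	Now $(\alpha,\beta)=(r,r)$, where $r \le t$, and $F$ is not a claw.
	We use Lemma~\ref{lem:reduction} with $p=q=t$.
	It applies at once if $t-r$ is even, so assume that $t-r$ is odd; in particular, $t \ge r+1$.
	\begin{itemize}
		\item[$(a)$] Suppose that $F$ satisfies $(ii)$. \quad
			We reverse the first edge of one of the directed paths.
			The first vertex of this path becomes a head, and the second ceases to be one.
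			The orientation remains sparse, and its type is $(r+1,r-1)$ or $(r-1,r+1)$.
			Hence Lemma~\ref{lem:reduction} applies.

		\item[$(b)$] Suppose that $F$ satisfies $(iii)$. \quad
			Then $r \in \{0,2\}$, and no edge of $G$ leaves $A' = A \setminus V(F)$ or $B' = B \setminus V(F)$.
			So each of these sets induces a cubic graph on $2t-r$ vertices.
			If $t=r+1$, then $2t-r=r+2$, which forces $r=2$ and $G \cong 3K_4$.
			Therefore $t \ge r+3$.

			We exchange a vertex of $A'$ with a vertex of $B'$.
			The new cut is the disjoint union of $F$ and two claws whose centers lie on opposite sides.
			Directing both claws away from their centers, we obtain a sparse orientation of type $(r+3,r+3)$,
			and Lemma~\ref{lem:reduction} applies again. \qedhere
	\end{itemize}
\end{proof}

\section{Concluding remarks}

The condition in Lemma~\ref{lem:reduction} is also necessary.
Indeed, by the Handshaking Lemma, a balanced subgraph $H$ has profile $(q,p,q,p)$ with $p+q=s$ and $|p-q| \le 1$.
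Let $A$ consist of the vertices of degree at least $2$ in $H$, and let $B$ consist of the others.
Direct the edges of the cut towards $B$ if they lie in $H$, and towards $A$ otherwise.
This orientation is sparse, and each head has degree $1$ or $2$ in $H$.
The remaining vertices of degree $1$ are paired by the edges of $H$ inside $B$,
and those of degree $2$ by the edges inside $A$ missing from $H$.
So $p-\alpha$ and $q-\beta$ are nonnegative and even.

This explains the three exceptions.
Every bisection of $K_4$ or $K_{3,3}$ has size greater than $s$.
For $3K_4$ we have $p=q=3$, and a cut with at most six edges is either a $4$-cycle or two claws centered on the same side.
The former forces $\alpha=\beta=2$, and the latter forces at least four heads on one side.

The exceptions nevertheless satisfy Conjecture~\ref{conj:regular}.
In $K_4$ and $K_{3,3}$, two adjacent edges give the profiles $(0,1,2,1)$ and $(0,1,2,3)$, respectively.
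Combining the former with a balanced subgraph of $2K_4$ gives the profile $(2,3,4,3)$ in $3K_4$.
We thus recover the following consequence as well.
\begin{corollary}[Lu\v{z}ar, Przyby{\l}o \& Sot\'{a}k~\cite{LuzPrzSot24}]
	Each cubic graph $G$ of order $n$ has a spanning subgraph $H$ with $|m(H,k)-\frac n4| \le \frac32$ for all $0 \le k \le 3$.
	Unless $G$ is $K_4$, $K_{3,3}$, or $3K_4$, the bound $\frac32$ can be replaced by $\frac12$.
\end{corollary}

The proof also yields a polynomial-time algorithm.
Lemma~\ref{lem:cut} uses minimality only to exclude an improvement by one or two successive exchanges.
It therefore suffices to start with the bisection from Lemma~\ref{lem:width} and to make such improvements while they exist,
which happens at most $n/2$ times.

Finally, our reduction relies on the fact that each side of the bisection is responsible for only two degrees,
so that a vertex is described by whether or not it is a head.
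This is no longer so for $d \ge 4$, and we do not know whether bisections lead to exact results there.

\end{document}
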